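\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\operatornamewithlimits{\mathbb{E}}}
\newcommand{\blocks}{\mathbb{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\allowdisplaybreaks

\title{Superlinear lower bounds on the size of splitting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(n,t)$-splitting system is a family of subsets of an $n$-set, called blocks, such that every $t$-subset has exactly $t/2$ elements in some block. Chung, Matsumoto and Mazumdar recently proved that order $t$ blocks are necessary, and conjectured that this order is tight. We show that order $t\log(n/t^2)/\log\log t$ blocks are necessary for every even $t\ge4$. When $n\ge t^{2+\varepsilon}$, this gains a factor of order $\log n/\log\log t$, and the gap to the best known upper bound no longer grows with $n$. We also prove a lower bound of $(1-o(1))t$ for all $n\ge 2t$, which is asymptotically sharp at $n=2t$, and a lower bound of order $t\log(n/t)$ when $n\ge t\log^2t$ and some fixed integer does not divide $t$.
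\end{abstract}

\section{Introduction}

Stinson \cite{stinson} introduced the following set systems in his analysis of algorithms, going back to Coppersmith, for discrete logarithms of low Hamming weight.

\begin{definition}[splitting system]
Let $t$ be a positive even integer, let $X$ be a set of $n\geq t$ elements, and let $\blocks=\{B_1,\dots,B_m\}$ be a family of subsets of $X$, called \emph{blocks}. A block $B_i$ \emph{splits} a set $Y\in\binom Xt$ if $|Y\cap B_i|=t/2$. The pair $(X,\blocks)$ is an \emph{$(n,t)$-splitting system} if every $Y\in\binom Xt$ is split by some block.
\end{definition}

We are interested in how small the number $m$ of blocks can be. For even $n$, Coppersmith's construction by cyclic intervals uses $n/2$ blocks (see \cite{stinson}). Random blocks give $m\lesssim t^{3/2}\log n$ \cite{stinson}, and this remains the best known upper bound when $t$ is large and $n$ is much larger than $t$.

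On the side of lower bounds, it is known that $m\gtrsim\log(n/t)$ \cite{balachandran,deng,ling}. The case in which $n=2t$ and all blocks have size $n/2$ is Galvin's problem. Linear lower bounds for it appear in \cite{akv,efin,franklrodl,hegedus}, and Hrube\v s, Natarajan Ramamoorthy, Rao and Yehudayoff \cite{hnry} obtained the asymptotically sharp bound $n/2-o(n)$. For general $n$ and blocks of arbitrary sizes, Chung, Matsumoto and Mazumdar \cite{cmm} recently proved that $m\ge Ct$ whenever $t_0\le t\le n/2$, where $C>0$ and $t_0$ are absolute constants. They conjectured that the order $t$ is tight.

More is known when $t/2$ is odd. In that case a $t$-set that meets every block in an even number of elements is not split, so results on binary linear codes with a forbidden weight apply \cite{balachandran,cmm,efin}. For fixed $t$ with $t/2$ odd, a theorem of Bassalygo, Cohen and Z\'emor \cite[Theorem 6]{bcz} (see also \cite{sidorenko}) gives $m\ge\frac t2\log_2n-O_t(1)$. Parity gives no such certificate when $4\mid t$.

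In this note we show that the factors $t$ and $\log n$ multiply for \emph{every} even $t$, up to a loss of $\log\log t$, once $n\ge t^{2+\varepsilon}$. For example, at $n=t^3$ the lower bound rises from order $t$ to order $t\log t/\log\log t$. Thus the conjecture of \cite{cmm} fails for all large even $t$, already when $n$ is polynomial in $t$. We do not determine the order of the minimum size.

\subsection{Connections to 1-bit compressed sensing}

If the signs of $m$ linear measurements with coefficients $\pm1$ determine every binary vector of weight at most $t$, then the positions of the coefficients $+1$ form an $(n,t)$-splitting system \cite[Proposition 1.1]{cmm}. Counting shows that such a design needs order $t\log(n/t)$ measurements. It was suggested in \cite{cmm} that splitting systems with $O(t)$ blocks could guide the construction of optimal designs. Our results show that, for $n\ge t^{2+\varepsilon}$, the splitting property alone already costs as much as the counting bound, up to a factor of order $\log\log t$. They do not improve the counting bound for the recovery problem itself.

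\section{Main results}

Logarithms are natural unless a base is shown. Our main theorem makes no assumption on the sizes of the blocks or on the divisors of $t$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. If $t\ge4$ is even and $n\ge2t$, then every $(n,t)$-splitting system has
\[
m\ \ge\ c\,\frac{t\,\log(n/t^2)}{\log\log t}
\]
blocks. In particular, $m\gtrsim_\varepsilon t\log n/\log\log t$ whenever $n\ge t^{2+\varepsilon}$.
\end{theorem}

Two further results cover smaller ground sets. The first replaces the constant $C$ of \cite{cmm} by $1-o(1)$ in the entire range treated there.

\begin{theorem}\label{thm:prime}
If $t\ge4$ is even and $n\ge2t$, then every $(n,t)$-splitting system has $m\ge p$ blocks, where $p$ is the largest prime below $t$. In particular, $m>t/2$, and $m\ge(1-o(1))t$ as $t\to\infty$.
\end{theorem}

Coppersmith's construction has $t$ blocks when $n=2t$, so the constant $1$ cannot be increased. The second result removes the factor $\log\log t$ when $t$ has a small non-divisor.

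\begin{theorem}\label{thm:divisor}
There is an absolute constant $c>0$ with the following property. Let $t\ge4$ be even, let $n\ge\max\{2t,\,t\log^2t\}$, and let $d\ge2$ be an integer such that $2d\nmid t$. Then every $(n,t)$-splitting system has
\[
m\ \ge\ c\,\frac{t\,\log(n/t)}{d\log d}
\]
blocks.
\end{theorem}

The density of the integers $t$ that admit no such $d\le D$ tends to zero as $D\to\infty$. Hence, for any function $\omega(t)\to\infty$, almost all even $t$ satisfy $m\ge t\log(n/t)/\omega(t)$ for all $n\ge t\log^2t$.

We first outline the proofs of Theorem \ref{thm:main} and of its main technical lemma. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and the other two theorems are proved, independently of it, in Section \ref{sec:other}.

\subsection{Overview of the proof of Theorem \ref{thm:main}}

Write $L_i(Y)=|Y\cap B_i|-|Y\setminus B_i|$. We must find a $t$-set $Y$ with $L_i(Y)\ne0$ for all $i$. Suppose that $W$ is a union of $q$ disjoint sets of odd size on which each $L_i$ is constant modulo $2q$. Then $L_i(W)\equiv q\pmod{2q}$, so all $L_i$ remain nonzero if we add or remove fewer than $q$ elements. This reaches the size $t$ unless $2q\mid t$, and it is the idea behind Theorem \ref{thm:divisor}. The price is a factor of at least $q$ in the bound, because each of the $q$ sets must match all $m$ residues. For a highly divisible $t$ one needs $q$ of order $\log t$, which cancels the whole gain when $n$ is polynomial in $t$.

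We therefore use two moduli. We take $q$ of order $\log\log t$, and we first fix a random set $A$ of $O(q)$ elements to be added to $W$. A block of size close to $n/2$ satisfies $|L_i(A)|<q$ except with probability $e^{-\Omega(q)}$, and in that case the small modulus $2q$ is enough. The exceptional blocks form at most a $\log^{-4}t$ fraction of the system. For these we can afford a second modulus $2qM$, where $M=O(\log^2t)$ is chosen according to the arithmetic of $t$. Blocks of size far from $n/2$ are handled by keeping their intersection with $Y$ small.

\subsection{Overview of the proof of Lemma \ref{lem:main}}

The main technical lemma constructs a set $W$ that meets both congruence conditions. Its building block is a \emph{piece}, made of $M$ shorter tuples called \emph{leaves}. The leaves of a piece agree on the few exceptional blocks. Then $q$ pieces are required to agree on the remaining blocks. The second condition involves many blocks, but it concerns only the total of a piece and not its individual leaves, so we do not pay for it $M$ times.

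The difficulty is to make all the elements distinct, since the conditions could force two pieces to share an element. Deleting that element from a single leaf would spoil the agreement between the leaves. We measure a distribution on pieces by the $\ell_2$-norm of the distribution of its total. H\"older's inequality on the Fourier side then bounds the effect of deleting an element from one leaf by the effect of deleting an element from every leaf. The latter is small for most leaf lengths, by a monotonicity argument. It follows that any two entries coincide with probability at most $t^{-2}$, and a union bound finishes the proof.

\subsection{Comparison to Chung et al.\ \cite{cmm} and other earlier work}

The proof in \cite{cmm}, like those in \cite{akv,hegedus,hnry}, bounds the degree of a product of $m$ linear forms. Every function on $\binom Xt$ is represented by a polynomial of degree at most $t$, so a degree bound of this kind cannot exceed $t$. Theorem \ref{thm:prime} follows the same line of argument and takes it essentially to this limit. As in \cite{hnry}, the prime is taken close to $t$. The only additional observation needed for blocks of arbitrary sizes is that every $L_i$ is odd on a set of odd size. The binomial identity that we use is familiar from proofs of the Erd\H os--Ginzburg--Ziv theorem (see \cite{alondubiner}).

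Theorems \ref{thm:main} and \ref{thm:divisor} instead develop the parity argument of \cite{efin,franklrodl}. The case $d=2$ of Theorem \ref{thm:divisor} is the forbidden-weight problem of \cite{bcz,sidorenko}, and we claim no novelty for that case. For general $d$ we use the spread lemma of \cite{alwz,fknp}. The counting in Lemma \ref{lem:regular} is the standard argument behind the one-sided maximal inequality. To our knowledge, the two-modulus construction and Lemma \ref{lem:main} are new.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Preliminaries}

\subsubsection{Definitions and assumptions}

A \emph{tuple} is a finite sequence of elements of $X$, possibly with repetitions, and $|Z|$ denotes the length of the tuple $Z$. If $\sigma$ maps $X$ to an abelian group and $Z$ is a tuple or a set, then $\sigma(Z)$ denotes the sum of $\sigma(x)$ over the entries $x$ of $Z$. We write $a\bmod b$ for the remainder in $\{0,\dots,b-1\}$. The letters $C_1,C_2,\dots$ denote absolute constants.

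\begin{definition}[imbalance of a block]
For $i\in[m]$, let $L_i(x)=1$ if $x\in B_i$ and $L_i(x)=-1$ otherwise.
\end{definition}

A $t$-set $Y$ is split by $B_i$ if and only if $L_i(Y)=0$. For every tuple or set $Z$,
\begin{equation}\label{eq:parity}
L_i(Z)\equiv|Z|\pmod 2\qquad\text{and}\qquad |L_i(Z)|\le|Z|.
\end{equation}
No block splits a set of $t$ elements that all belong to exactly the same blocks. By the pigeonhole principle, every $(n,t)$-splitting system therefore satisfies
\begin{equation}\label{eq:trivial}
m\ge\log_2(n/t).
\end{equation}

\subsubsection{Main technical lemmas}

The first lemma supplies the second modulus.

\begin{lemma}\label{lem:modulus}
Every sufficiently large integer $T$ can be written as $T=Mk-j$, where $M,k,j$ are integers, $k$ is odd, $0\le j\le M-5$, and $M\le144\log^2T$.
\end{lemma}

\begin{proof}
Let $P=12\log T$, let $D$ be the power of two in $[P,2P)$, and let $s=(-T)\bmod D$. By Chebyshev's estimate, the product of the primes up to $P$ is at least $e^{P/2}=T^6$ when $T$ is large. Hence some prime $p\le P$ does not divide the positive integer
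\[
(T-1)(T-2)(T-3)(T-4)(T+s)<T^6 .
\]
Then $p\ge5$, and $j:=(-T)\bmod p$ satisfies $j\le p-5$.

We cannot have $(-T)\bmod Dp=j$. Indeed, since $j<p\le D$, this would give $s=j$ and hence $p\mid T+s$. So there is a first term $2M$ of the sequence $2p,4p,\dots,Dp$ for which $(-T)\bmod 2M\ne j$. Since $(-T)\bmod M=j$, we have $(-T)\bmod2M=M+j$. Thus $k=(T+j)/M$ is an odd integer. Finally, $p\le M\le Dp/2\le P^2$.
\end{proof}

The second lemma is the main step. Its proof is deferred to Section \ref{sec:lemma}.

\begin{lemma}\label{lem:main}
Let $q,M\ge1$, $k\ge100$ and $0\le j\le k/4$ be integers. Let $X$ be an $n$-set, let $A\subseteq X$, put $t=|A|+q(Mk-j)$, and assume that $n>t^2$. Let $\sigma:X\to G$ and $\pi:X\to H$ be maps to finite abelian groups. Let $\cD$ be a family of tuples that is closed under deleting entries, and suppose that a uniformly random tuple of length $\lfloor0.51k\rfloor$ belongs to $\cD$ with probability $\delta>0$. If
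\begin{equation}\label{eq:budget}
\Lambda:=\frac{\log|G|}{2M}+\log|H|+\log\frac1\delta\ \le\ \frac k{4000}\log\frac n{t^2},
\end{equation}
then there is a set $W\subseteq X\setminus A$ of size $q(Mk-j)$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] $\sigma(W)=q\,\sigma(P)$ for some tuple $P$ of length $Mk-j$.
\item[\textup{(b)}] $\pi(W)=q\bigl(M\pi(Q)-\pi(J)\bigr)$ for some tuples $Q$ and $J$ of lengths $k$ and $j$.
\item[\textup{(c)}] The elements of $W$ can be arranged into $2qM$ disjoint tuples that belong to $\cD$.
\end{enumerate}
\end{lemma}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There is nothing to prove if $n\le t^2$, and for bounded $t$ the theorem follows from \eqref{eq:trivial}. So assume that $n>t^2$ and that $t$ exceeds a large absolute constant. Suppose that $(X,\blocks)$ is an $(n,t)$-splitting system with
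\begin{equation}\label{eq:assume}
m<c\,\frac{t\log(n/t^2)}{\log\log t},
\end{equation}
where $c>0$ is a small absolute constant. We construct a $t$-set that no block splits.

Replacing blocks by their complements, we may assume that $|B_i|\le n/2$ for all $i$. Call an index $i$ \emph{balanced} if $|B_i|\ge0.45n$, and \emph{small} otherwise.

\paragraph{Stage (i): the parameters.}
Let $q$ be the power of two with $100\log\log t\le q<200\log\log t$. Let $w$ be the integer with $2q<w\le4q$ and $w\equiv t-q\pmod{2q}$. Then $w$ is even and $T=(t-w)/q$ is an odd integer. Write $T=Mk-j$ as in Lemma \ref{lem:modulus}, so that
\begin{equation}\label{eq:params}
t=w+q(Mk-j),\qquad k\text{ is odd},\qquad 0\le j\le M-5,\qquad M\le144\log^2t .
\end{equation}
Since $t$ is large,
\begin{equation}\label{eq:klarge}
k\ \ge\ \frac t{2qM}\ \ge\ \frac{t}{400M\log\log t}.
\end{equation}
In particular, $k\ge100$ and $j\le k/4$. Put $\beta=\log^{-4}t$.

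\paragraph{Stage (ii): the balanced blocks.}
For a tuple or set $A$ of size $w$, let $S$ be the set of balanced indices $i$ with $|L_i(A)|\ge q$. For a balanced index $i\notin S$, let $q_i$ be the least power of two that does not divide $q+L_i(A)$. Since $0<q+L_i(A)<2q$, the number $q_i$ divides $2q$.

\begin{claim}\label{claim:anchor}
There is a $w$-set $A\subseteq X$ with $|S|\le\beta m$ and $\sum_i\log q_i\le C_1m$, where the sum is over the balanced indices $i\notin S$.
\end{claim}

\begin{proof}
Let $A$ be a uniformly random tuple of length $w$. Its entries are distinct with probability at least $1-w^2/n=1-o(1)$. For balanced $i$ we have $|\E L_i(A)|\le0.1w\le0.4q$, so Hoeffding's inequality gives
\[
\Pr(i\in S)\le2\exp\Bigl(-\frac{(0.6q)^2}{2w}\Bigr)\le2e^{-0.045q}\le2\log^{-4.5}t .
\]
By Markov's inequality, $|S|\le\beta m$ with probability $1-o(1)$.

For a balanced index $i\notin S$,
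\[
\log_2q_i=1+\#\{\,l:1\le l\le\log_2q,\ 2^l\mid L_i(A)\,\}.
\]
Now $L_i(A)=2V-w$, where $V$ is binomial with $w$ trials and success probability in $[0.45,0.5]$. The event $2^l\mid L_i(A)$ confines $V$ to one residue class modulo $2^{l-1}$. The distribution of $V$ is unimodal and its point masses are $O(w^{-1/2})$, so this event has probability at most $2^{1-l}+O(w^{-1/2})$. The right-hand side of the last display therefore has expectation at most $3+O(q^{-1/2}\log q)=O(1)$. By Markov's inequality, the second assertion holds with probability at least $1/2$ for a suitable $C_1$.
\end{proof}

Fix such a set $A$, together with $S$ and the moduli $q_i$.

\paragraph{Stage (iii): the small blocks.}
Let $Z$ be a uniformly random tuple of length $\lfloor0.51k\rfloor$. Let $E(Z)$ be the set of small indices $i$ for which more than $0.24k$ entries of $Z$ lie in $B_i$. The expected number of entries in a small block is below $0.23k$. By Hoeffding's inequality and \eqref{eq:klarge}, each small index belongs to $E(Z)$ with probability at most $e^{-k/3000}\le\beta/2$. Hence $|E(Z)|\le\beta m$ with probability at least $1/2$.

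There are at most $(e/\beta)^{\beta m}$ subsets of $[m]$ of size at most $\beta m$. So we can fix a set $E$ of small indices with $|E|\le\beta m$ and $\Pr(E(Z)=E)\ge\frac12(e/\beta)^{-\beta m}$. Let $\cD$ be the family of all tuples that have at most $0.24k$ entries in $B_i$ for every small index $i\notin E$. This family is closed under deleting entries, and $\delta=\Pr(Z\in\cD)$ satisfies
\[
\log(1/\delta)\le\log2+\beta m\log(e/\beta).
\]

\paragraph{Stage (iv): the unsplit set.}
Define
\[
G=\prod_{\substack{i\text{ balanced}\\ i\notin S}}\Z/q_i\Z,\qquad H=\prod_{i\in S\cup E}\Z/2qM\Z .
\]
Let $\sigma(x)\in G$ and $\pi(x)\in H$ have the residue of $L_i(x)$ in coordinate $i$. We have $M\le144\log^2t$ and $\beta=\log^{-4}t$, and Theorem \ref{thm:prime} gives $m>t/2\ge M$. Hence the quantity $\Lambda$ in \eqref{eq:budget} satisfies
\[
\Lambda\le\frac{C_1m}{2M}+2\beta m\log(2qM)+\log2+\beta m\log\frac e\beta\le\frac{C_2m}M .
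\]
By \eqref{eq:assume} and \eqref{eq:klarge}, this is at most $400C_2c\,k\log(n/t^2)$. So \eqref{eq:budget} holds if $c$ is small enough. Let $W$ be the set given by Lemma \ref{lem:main}, and put $Y=A\cup W$. By \eqref{eq:params}, $|Y|=t$. We check that no block splits $Y$.

First let $i$ be balanced with $i\notin S$. The tuple $P$ in (a) has odd length $T$, so $L_i(P)$ is odd. Since $q_i\mid2q$,
\[
L_i(Y)\equiv L_i(A)+qL_i(P)\equiv L_i(A)+q\not\equiv0\pmod{q_i}.
\]

Next let $i\in S\cup E$. The tuple $Q$ in (b) has odd length $k$, so $L_i(Q)$ is odd and
\[
L_i(Y)\equiv qM+L_i(A)-qL_i(J)\pmod{2qM}.
\]
By \eqref{eq:parity} and \eqref{eq:params}, $|L_i(A)-qL_i(J)|\le4q+q(M-5)<qM$. Hence $L_i(Y)\not\equiv0\pmod{2qM}$.

Finally let $i$ be small with $i\notin E$. By (c), and since $qMk\le t+qM$,
\[
|Y\cap B_i|\le w+2qM\cdot0.24k\le4q+0.48(t+qM)<t/2 .
\]

In every case $L_i(Y)\ne0$. This contradicts the assumption that $(X,\blocks)$ is a splitting system.
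\end{proof}

\subsection{Proof of Lemma \ref{lem:main}}\label{sec:lemma}

Section \ref{sec:notation} introduces the norm that drives the argument. Sections \ref{sec:lengths} and \ref{sec:deletions} select the parameters of two kinds of pieces. Section \ref{sec:repeats} bounds the probability that entries of random pieces coincide, and Section \ref{sec:finish} assembles $W$. Throughout, $K=(n/t^2)^{1/16}>1$ and $\bar k=\lfloor0.51k\rfloor$.

\subsubsection{Additional notation}\label{sec:notation}

For functions on $G$, let
\[
\|\phi\|_2=\Bigl(\sum_{g}|\phi(g)|^2\Bigr)^{1/2},\qquad
(\phi*\phi')(g)=\sum_{h}\phi(h)\phi'(g-h),\qquad
\widehat\phi(\chi)=\sum_g\phi(g)\overline{\chi(g)},
\]
where $\chi$ is a character of $G$. Write $\E_\chi$ for the average over all characters. By Parseval's identity,
\[
\|\phi\|_*:=\Bigl(\E_\chi|\widehat\phi(\chi)|^{2M}\Bigr)^{1/(2M)}
=\|\underbrace{\phi*\dots*\phi}_{M}\|_2^{1/M}.
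\]
The first expression shows that $\|\cdot\|_*$ is a translation-invariant norm. The second shows that $0\le\phi\le\phi'$ implies $\|\phi\|_*\le\|\phi'\|_*$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|\phi_1*\dots*\phi_M\|_2=\Bigl(\E_\chi\prod_{b=1}^M|\widehat{\phi_b}(\chi)|^2\Bigr)^{1/2}\le\prod_{b=1}^M\|\phi_b\|_* .
\end{equation}

For $l\ge0$ and $\eta\in H$, let $Z$ be uniform in $X^l$, and define
\[
\phi_{l,\eta}(g)=\Pr\bigl(Z\in\cD,\ \pi(Z)=\eta,\ \sigma(Z)=g\bigr),\qquad N_l=\max_{\eta\in H}\|\phi_{l,\eta}\|_* .
\]
Since $\cD$ is closed under deleting entries, for every position $a\in[l]$ and every $x\in X$ we have
\begin{equation}\label{eq:delete}
\Pr\bigl(Z\in\cD,\ \pi(Z)=\eta,\ \sigma(Z)=g,\ Z_a=x\bigr)\le\frac1n\,\phi_{l-1,\,\eta-\pi(x)}\bigl(g-\sigma(x)\bigr).
\end{equation}

\subsubsection{Selecting the lengths of the leaves}\label{sec:lengths}

The following elementary lemma is also used in Section \ref{sec:other}.

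\begin{lemma}\label{lem:regular}
Let $1=N_0\ge N_1\ge\dots\ge N_r>0$ be real numbers, and let $K>1$. Call $l\in[r]$ \emph{regular} if $N_{l-s}\le K^sN_l$ for all $0\le s\le l$. Then at most $\log(1/N_r)/\log K$ elements of $[r]$ are not regular.
\end{lemma}

\begin{proof}
Let $h_l=\max_{0\le u\le l}K^uN_u$. If $l$ is not regular, then $h_l=h_{l-1}$. If $l$ is regular, then $h_l=K^lN_l\le K^lN_{l-1}\le Kh_{l-1}$. Since $h_0=1$ and $h_r\ge K^rN_r$, at least $r-\log(1/N_r)/\log K$ elements of $[r]$ are regular.
\end{proof}

We apply this to the numbers $N_l$ of Section \ref{sec:notation}, with $r=\bar k$. The empty tuple belongs to $\cD$, so $N_0=1$. Summing \eqref{eq:delete} over $x$ and using the triangle inequality gives $N_l\le N_{l-1}$. Some $\eta$ satisfies $\sum_g\phi_{\bar k,\eta}(g)\ge\delta/|H|$, and the contribution of the trivial character shows that
\[
N_{\bar k}\ge|G|^{-1/(2M)}\frac\delta{|H|}=e^{-\Lambda}.
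\]
By Lemma \ref{lem:regular} and \eqref{eq:budget}, at most $\Lambda/\log K\le0.004k$ elements of $[\bar k]$ are not regular. The interval $[0.49k,0.51k]$ contains at least $0.01k$ integers and is symmetric about $k/2$. So we can fix regular integers $k_1,k_2$ in this interval with
\begin{equation}\label{eq:k1k2}
k_1+k_2=k .
\end{equation}
Note that $k_1,k_2\ge j+2$.

\subsubsection{Selecting the numbers of deletions}\label{sec:deletions}

Let $l\in\{k_1,k_2\}$ and $0\le u\le j+2$. An \emph{$(l,u)$-pattern} consists of an element $\eta\in H$ and tuples $J_1,\dots,J_M$ of total length $u$. Its \emph{profile} is the function
\[
\psi=\phi_{l-|J_1|,\,\eta-\pi(J_1)}*\dots*\phi_{l-|J_M|,\,\eta-\pi(J_M)} .
\]
Let $R_u=R_u(l)$ be the maximum of $\|\psi\|_2$ over all $(l,u)$-patterns. Then $R_0=N_l^M>0$. By \eqref{eq:holder} and the regularity of $l$,
\begin{equation}\label{eq:growth}
R_u\le K^uR_0 .
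\end{equation}

A profile has the following meaning. Let $Z$ be uniform in $X^{Ml-u}$, and cut it into consecutive leaves $Z^1,\dots,Z^M$ of lengths $l-|J_1|,\dots,l-|J_M|$. Let $\cE$ be the event that
\begin{equation}\label{eq:event}
Z^b\in\cD\quad\text{and}\quad\pi(Z^b)=\eta-\pi(J_b)\qquad\text{for all }b\in[M].
\end{equation}
Then $\psi(g)=\Pr(\cE,\ \sigma(Z)=g)$. For distinct positions $a,a'$ of $Z$ and for $x\in X$, put
\[
\psi^{a,x}(g)=\Pr(\cE,\ \sigma(Z)=g,\ Z_a=x),\qquad
\psi^{a,a',x}(g)=\Pr(\cE,\ \sigma(Z)=g,\ Z_a=Z_{a'}=x).
\]
Suppose that position $a$ lies in leaf $b$. Appending $x$ to $J_b$ gives an $(l,u+1)$-pattern, and by \eqref{eq:delete} the function $\psi^{a,x}$ is pointwise at most $1/n$ times a translate of its profile. In the same way, deleting both positions $a,a'$ bounds $\psi^{a,a',x}$ by $1/n^2$ times a translate of the profile of an $(l,u+2)$-pattern. Hence
\begin{equation}\label{eq:pinned}
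\|\psi^{a,x}\|_2\le\frac{R_{u+1}}n\quad(u\le j+1),\qquad\qquad
\|\psi^{a,a',x}\|_2\le\frac{R_{u+2}}{n^2}\quad(u\le j).
\end{equation}
Since $\psi=\sum_x\psi^{a,x}$, the first inequality also shows that $R_u\le R_{u+1}$.

Call $u\in\{0,\dots,j\}$ \emph{good for $l$} if $R_{u+2}\le K^8R_u$. By \eqref{eq:growth},
\[
\prod_{u=0}^j\frac{R_{u+2}}{R_u}=\frac{R_{j+1}R_{j+2}}{R_0R_1}\le K^{2j+3},
\]
and every factor is at least $1$. So the number of values $u$ that are not good for $l$ is at most $(2j+3)/8<(j+1)/2$. We can therefore fix $j_1$ good for $k_1$ and $j_2$ good for $k_2$ with
\begin{equation}\label{eq:j1j2}
j_1+j_2=j .
\end{equation}

\subsubsection{Bounding the probability of repeated entries}\label{sec:repeats}

Let $(l,u)$ be $(k_1,j_1)$ or $(k_2,j_2)$, and fix an $(l,u)$-pattern whose profile satisfies $\|\psi\|_2=R_u$. Choose $g\in G$ at random with probability $\psi(g)^2/R_u^2$. Given $g$, draw $q$ independent pieces $P^1,\dots,P^q$, each distributed as $Z$ conditioned on $\cE$ and on $\sigma(Z)=g$.

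\begin{claim}\label{claim:repeats}
Let $\rho=K^8$. Each entry of each piece equals any given element of $X$ with probability at most $\rho/n$. Any two entries in different places, in the same piece or in different pieces, are equal with probability at most $\rho^2/n$.
\end{claim}

\begin{proof}
We use the Cauchy--Schwarz inequality, the bounds \eqref{eq:pinned}, and $R_{u+1}\le R_{u+2}\le\rho R_u$. For a position $a$ and an element $x$,
\[
\Pr(P^1_a=x)=\frac1{R_u^2}\sum_g\psi(g)\psi^{a,x}(g)\le\frac{R_{u+1}}{nR_u}\le\frac\rho n .
\]
For distinct positions $a,a'$ of the same piece,
\[
\Pr(P^1_a=P^1_{a'})=\frac1{R_u^2}\sum_x\sum_g\psi(g)\psi^{a,a',x}(g)\le n\cdot\frac{R_{u+2}}{n^2R_u}\le\frac\rho n .
\]
For arbitrary positions $a,a'$ of two different pieces, the factor $\psi(g)^2$ cancels, and
\[
\Pr(P^1_a=P^2_{a'})=\frac1{R_u^2}\sum_x\sum_g\psi^{a,x}(g)\psi^{a',x}(g)\le n\Bigl(\frac{R_{u+1}}{nR_u}\Bigr)^2\le\frac{\rho^2}n .
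\]
The claim follows because the pieces are exchangeable and $\rho>1$.
\end{proof}

\subsubsection{Completing the proof}\label{sec:finish}

Run the experiment of Section \ref{sec:repeats} for $(k_1,j_1)$ and, independently, for $(k_2,j_2)$. By \eqref{eq:k1k2} and \eqref{eq:j1j2}, the $2q$ pieces have $q(Mk-j)$ entries in total. List these entries together with the elements of $A$, obtaining a list of length $t$.

Any two members of the list are equal with probability at most $\rho^2/n=t^{-2}$. For two entries from the same experiment, this is the second assertion of Claim \ref{claim:repeats}. For entries from different experiments, or for an entry and an element of $A$, it follows from the first assertion and independence. Since $\binom t2t^{-2}<1$, there is an outcome in which all members of the list are distinct. Let $W$ be the set of entries of the pieces in this outcome.

The $q$ pieces from one experiment have the same $\sigma$-sum. So (a) holds, with $P$ the concatenation of one piece from each experiment.

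By \eqref{eq:event}, every piece from the experiment with pattern $(\eta,J_1,\dots,J_M)$ has $\pi$-sum $M\eta-\sum_b\pi(J_b)$. Moreover, $\eta=\pi(Z^1)+\pi(J_1)$ for the first leaf $Z^1$ of any such piece, so $\eta$ is the $\pi$-sum of a tuple of length $l$. Let $Q$ be the concatenation of these tuples for the two experiments, and let $J$ be the concatenation of all the tuples $J_b$ from both patterns. Then $|Q|=k$ and $|J|=j$, and (b) holds.

Finally, the $2qM$ leaves belong to $\cD$, which gives (c). This proves Lemma \ref{lem:main}.\qed

\section{Proofs of Theorems \ref{thm:prime} and \ref{thm:divisor}}\label{sec:other}

\subsection{Proof of Theorem \ref{thm:prime}}

By Bertrand's postulate, $t/2<p<t$, and in particular $p$ is odd. Since $n\ge2t$, we can choose disjoint sets $A,U\subseteq X$ with $|A|=t-p$ and $|U|=2p-1$. Consider the polynomial
\[
f(z)=\prod_{i=1}^m\Bigl(L_i(A)+\sum_{x\in U}L_i(x)z_x\Bigr)\in\F_p[z_x:x\in U].
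\]
The number $|A|$ is odd and less than $p$. By \eqref{eq:parity}, no $L_i(A)$ is divisible by $p$, so $f(0)\ne0$. On the other hand, for every $W\in\binom Up$ some block splits the $t$-set $A\cup W$, so $f(1_W)=0$.

Suppose that $m<p$. A monomial of $f$ then involves $l\le p-1$ distinct variables, and its sum over the points $1_W$ with $W\in\binom Up$ is $\binom{2p-1-l}{p-1}$. By Lucas's theorem, this is $1$ modulo $p$ for $l=0$, and $0$ modulo $p$ for $1\le l\le p-1$. Hence
\[
0=\sum_{W\in\binom Up}f(1_W)=f(0),
\]
a contradiction. So $m\ge p$, and the prime number theorem gives $p=(1-o(1))t$.\qed

\subsection{Proof of Theorem \ref{thm:divisor}}

A nonempty family $\cF$ of sets is \emph{$\kappa$-spread} if every set $T$ is contained in at most $\kappa^{-|T|}|\cF|$ members of $\cF$. We use the following form of the spread lemma.

\begin{lemma}[\cite{fknp}; see also \cite{alwz}]\label{lem:spread}
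There is an absolute constant $C_3$ with the following property. Let $\cF$ be a $\kappa$-spread family of $l$-subsets of a finite set, where $l\ge2$, and let $0<\alpha<1$ satisfy $\alpha\kappa\ge C_3\log l$. Then a random subset that includes each element independently with probability $\alpha$ contains a member of $\cF$ with probability at least $1/2$.
\end{lemma}

Colour the ground set at random with $2d$ colours and count the colour classes that contain a member of $\cF$. The lemma shows that if $\kappa\ge2C_3d\log l$, then $\cF$ has $d$ pairwise disjoint members.

\begin{proof}[Proof of Theorem \ref{thm:divisor}]
By \eqref{eq:trivial}, we may assume that $t$ is large. The asserted bound decreases with $d$, so we may take $d$ to be the least integer with $2d\nmid t$. Then $d=O(\log t)$ by Chebyshev's estimate. Since $t$ is not an even multiple of $d$, we can write
\[
t=dk+r,\qquad k\text{ odd},\qquad|r|<d .
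\]
Here $t/(2d)\le k\le2t/d$. Suppose that $m<ct\log(n/t)/(d\log d)$, where $c>0$ is a small absolute constant. Define $\sigma:X\to(\Z/d\Z)^m$ by letting $\sigma(x)_i$ be $1$ if $x\in B_i$ and $0$ otherwise. Choose disjoint sets $X_1,X_2\subseteq X$ of size $n'=\lfloor n/2\rfloor$, and put $K=(n/t)^{1/4}$.

Let $X'$ be $X_1$ or $X_2$. Let $F_l$ be the largest number of $l$-subsets of $X'$ with a common $\sigma$-sum, and put $N_l=l!\,F_l/(n')^l$. Counting pairs of a set and one of its elements gives $lF_l\le n'F_{l-1}$. Thus $1=N_0\ge N_1\ge\dots\ge N_k$. Since $k\le n'/2$, the pigeonhole principle gives $N_k\ge2^{-k}d^{-m}$. By Lemma \ref{lem:regular}, the number of $l\in[k]$ that are not regular is at most
\[
\frac{4(k\log2+m\log d)}{\log(n/t)}\le\frac{4k\log2}{\log(n/t)}+8ck\le\frac k{10},
\]
because $n/t\ge\log^2t$ is large and $c$ is small. So there are integers $k_1,k_2\in[k/4,3k/4]$ with $k_1+k_2=k$ such that $k_1$ is regular for $X_1$ and $k_2$ is regular for $X_2$.

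Let $(X',l)$ be $(X_1,k_1)$ or $(X_2,k_2)$, and let $\cF$ be a family of $F_l$ subsets of $X'$ of size $l$ with a common $\sigma$-sum. The number of members of $\cF$ that contain a given set of size $s\le l$ is at most
\[
F_{l-s}=\frac{N_{l-s}\,(n')^{l-s}}{(l-s)!}\le K^s\,\frac{l!}{(l-s)!}\,\frac{F_l}{(n')^s}\le\Bigl(\frac{Kk}{n'}\Bigr)^s|\cF| .
\]
Hence $\cF$ is $\kappa$-spread, where
\[
\kappa=\frac{n'}{Kk}\ge\frac d6\Bigl(\frac nt\Bigr)^{3/4}\ge\frac d6\log^{3/2}t\ge2C_3d\log l .
\]
So $\cF$ has $d$ pairwise disjoint members.

Let $W$ be the union of these members for both $X_1$ and $X_2$. Then $|W|=dk$, and $d$ divides $|W\cap B_i|$ for every $i$. Since $k$ is odd,
\[
L_i(W)=2|W\cap B_i|-dk\equiv d\pmod{2d},
\]
and so $|L_i(W)|\ge d$ for every $i$. Adding or removing $|r|<d$ arbitrary elements turns $W$ into a $t$-set that no block splits, a contradiction.
\end{proof}

\section{Conclusion}

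For every even $t\ge4$ and every $n\ge t^{2+\varepsilon}$, the minimum size $m$ of an $(n,t)$-splitting system now satisfies
\[
\frac{t\log n}{\log\log t}\ \lesssim_\varepsilon\ m\ \lesssim\ t^{3/2}\log n .
\]
The gap between the bounds thus falls from order $\sqrt t\log n$ to order $\sqrt t\log\log t$. At the other end of the range, the minimum size is $(1-o(1))t$ when $n=2t$.

Two questions remain open. The first is whether $m\gtrsim t\log(n/t)$ for all even $t\le n/2$. We have proved this only when $t$ has a bounded non-divisor and $n\ge t\log^2t$. For highly divisible $t$ we lose a factor $\log\log t$ when $n\ge t^{2+\varepsilon}$, and we obtain no superlinear bound when $n\le t^2$. The recent proof of the Erd\H os--Szemer\'edi sunflower conjecture \cite{bhl} may help to remove the hypothesis $n\ge t\log^2t$ for fixed $d$. Our argument needs disjoint sets of a prescribed size, however, and we have not derived this from their result.

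The second question is the true exponent of $t$, which may lie anywhere between $1$ and $3/2$. Our method looks for sets on which the residues of almost all the $L_i$ agree. It therefore spends a constant amount of entropy on each block, and it does not appear able to go beyond $t\log(n/t)$.

\end{document}
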